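\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{nt}{Remark}[section]
\newtheorem{ex}{Example}[section]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Rk}{\operatorname{\mathbf{rk}}}
\newcommand{\cb}{\mathcal B}
\newcommand{\cl}{\mathcal L}
\newcommand{\co}{\mathcal O}
\newcommand{\gm}{\mathfrak m}
\newcommand{\dpp}{\mathbb P}
\newcommand{\da}{\mathbb A}

\title{Darboux transformations of commuting partial differential operators via unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

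\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kurke and Zheglov: a commutative ring of partial differential operators of rank one, whose normalization is a polynomial ring, is a Darboux transformation of a ring of operators with constant coefficients. The intertwining operator is obtained by removing a greatest common divisor in a polynomial ring over $k[[x_1,\dots,x_n]]$. The proof works in any number of variables and uses no projective geometry and no classification theory. We also recover the Sato form of the intertwining operator and the Cohen--Macaulay property of the spectral sheaf. The statement on completions of the affine plane used in the original argument is not needed, and an example shows that it fails as stated.
\end{abstract}

\section{Introduction}

\subsection{}

Throughout, $k$ is a field of characteristic zero, $R=k[[x_1,\dots,x_n]]$, and $D=R[\partial_1,\dots,\partial_n]$ is the ring of partial differential operators (PDOs). We consider commutative $k$-subalgebras $B\subset D$ with the following property:
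\begin{equation}\label{property}
\begin{gathered}
\text{$B$ contains operators $P_1,\dots,P_n$ of positive order whose principal}\\
\text{symbols are constant and have no common zero in $\dpp^{n-1}(\bar k)$.}
\end{gathered}
\end{equation}
The study of such rings goes back to Krichever \cite{Kr}. The rank $\Rk(B)$ is the dimension of the space of common eigenfunctions for a generic eigenvalue, and rings of rank one are called algebraically integrable.

Many known rings of rank one have a common eigenfunction $f(x,z)e^{x\cdot z}$ with $f$ polynomial in $z$. This is so for the rings of Wilson \cite{W} in one variable, for the Calogero--Moser rings of Chalykh and Veselov \cite{ChV}, and for the rings which Berest and Kasman \cite{BeK} construct by Darboux transformations. In these examples the normalization of $B$ is a polynomial ring.

\subsection{}

Kurke and Zheglov stated the converse for $n=2$ \cite[Th.~3.3]{KZ}.\footnote{All references to \cite{KZ} are to the arXiv text. We have not compared it with the journal version.} If $B$ satisfies \eqref{property}, has rank one, and the normalization of $\Spec B$ is $\da^2$, then $F^{-1}BF\subset k[\partial_1,\partial_2]$ for some PDO $F$. Moreover, once $B$ is put in normal form, $F=S\partial_2^d$ for a Sato operator $S$. We reprove this theorem for all $n$ (theorem \ref{Darboux} and proposition \ref{Sato}).

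The only earlier proof we know is the one in \cite{KZ}. It uses the classification from \cite{Zh} of commutative rings in a completion of $D$, the two-dimensional Schur and Sato theorems, a lemma on Laurent expansions of rational symbols, and a theorem on completions of $\da^2$ obtained from the theory of ribbons. This last statement \cite[Th.~3.2]{KZ} fails in the generality in which it is formulated (example \ref{E8}), so it has to be replaced in any case.

Our argument is as follows. Let $\bar B$ be the normalization of $B$. The ring $D$ is a module of rank one over $R\otimes_k B$, and $R\otimes_k\bar B$ is factorial. So $D$ embeds in $R\otimes_k\bar B$ in such a way that the elements of the image have no common factor. This forces left multiplication by $\partial_i$ to become $\partial/\partial x_i+h_i$ with $h_i$ a \emph{polynomial}. A comparison of principal symbols shows that the elements $z_i=h_i|_{x=0}$ are coordinates on $\Spec\bar B$. The image of $1\in D$, after multiplication by a unit of $R$, is then the full symbol of $F$. Thus we never have to identify the projective spectral variety: the fact that its normalization is $\dpp^n$ comes out as a corollary.

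The idea of regarding $D$ as a family of modules with a connection on the spectral variety is old. In one variable it appears in the work of Drinfeld \cite{Dr} and Mumford \cite{Mu}. In several variables it underlies the Baker--Akhiezer modules of Nakayashiki \cite{Na}, Rothstein \cite{Ro}, and Zheglov and Mironov \cite{ZM}. The preliminary lemma \ref{basic} is essentially known, cf.\ \cite[Lemma 2.1, Th.~2.1]{KOZ}, and we prove it in full. Our contribution is the use of unique factorization to trivialize this family and read off the coordinates and the intertwining operator.

The same preliminary lemma gives the Cohen--Macaulay theorem \cite[Th.~3.1]{KZ} in a few lines (theorem \ref{CM}). That argument is the standard one, by freeness over a system of parameters, and we claim no novelty for it. The description of ``trivial'' rings in \cite[\S4]{KZ} is independent of the Darboux theorem and is not treated here.

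\subsection{}

Section 2 contains notation and two lemmas on symbols. Section 3 contains the theorems and their proofs. Section 4 contains two examples, which show that two natural shortcuts are impossible.

\section{Preliminaries}

We use three standard facts.
\begin{itemize}
\item The ring $R$ and polynomial rings over it are noetherian and factorial.
\item Let $p_1,\dots,p_n\in k[\xi]=k[\xi_1,\dots,\xi_n]$ be forms of positive degree with no common zero in $\dpp^{n-1}(\bar k)$. Then they are algebraically independent, $\det(\partial p_j/\partial\xi_i)\ne0$, and $k[\xi]$ is a free $k[p_1,\dots,p_n]$-module with a finite homogeneous basis.
\item A closed $1$-form with coefficients in $R$ is exact.
\end{itemize}

We write $\gm=(x_1,\dots,x_n)\subset R$. For a $k$-vector space $V$, the derivative $\partial/\partial x_i$ acting on the first factor of $R\otimes_kV$ is denoted by $\delta_i$. A nonzero $T\in D$ has an order $\ord T$ and a principal symbol $\sigma(T)\in R[\xi]$, and $\sigma(TT')=\sigma(T)\sigma(T')$. A subscript $m$ on a filtered space denotes the elements of order at most $m$. From now on $B$ satisfies \eqref{property}.

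\subsection{The spectral module}

The spectral module of $B$ is the right $B$-module $L=D/\gm D$, filtered by order. Let $\chi:B\to K$ be a $k$-algebra homomorphism to a field. The pairing $(T,\psi)\mapsto(T\psi)(0)$ identifies $K[[x]]$ with $\Hom_k(L,K)$, and it identifies the solutions of the system $b\psi=\chi(b)\psi$, $b\in B$, with $\Hom_B(L,K)$. Taking $K=\Quot B$, we see that $\Rk(B)$ is the rank of the $B$-module $L$ (cf.\ \cite{KOZ}, \cite{BZ}).

We shall mostly work with $D$ itself. It is a module over the commutative ring
$$
\cb=R\otimes_kB,\qquad T\cdot(r\otimes b)=rTb .
$$

\begin{lemma}\label{basic}
i) Every nonzero $b\in B$ has a constant principal symbol. Thus $\gr B\subset k[\xi]$, and the filtration $R\otimes B_m$ defines an order and a multiplicative symbol on $\cb$, with $\gr\cb=R\otimes\gr B\subset R[\xi]$.

ii) For nonzero $T\in D$ and $a\in\cb$ we have $\sigma(T\cdot a)=\sigma(T)\sigma(a)$.

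iii) $D$ is a finitely generated torsion free module of rank $\Rk(B)$ over the domain $\cb$.
\end{lemma}

\begin{proof}
i) The top order terms of $[P_j,b]=0$ give
$$
\sum_i\frac{\partial\sigma(P_j)}{\partial\xi_i}\,\delta_i\sigma(b)=0,\qquad j=1,\dots,n.
$$
The Jacobian determinant is nonzero, so all $\delta_i\sigma(b)$ vanish.

ii) Write $a=\sum r_l\otimes b_l$ with the $r_l$ linearly independent over $k$. Then $\sigma(a)=\sum r_l\sigma(b_l)\ne0$, the sum being over the $b_l$ of maximal order. Hence $\sum r_lTb_l$ has symbol $\sigma(T)\sigma(a)$.

iii) There is no torsion by ii). Put $A=k[P_1,\dots,P_n]$. Choose $e_1,\dots,e_N\in k[\partial]$ whose symbols form a homogeneous basis of $k[\xi]$ over $k[\sigma(P_1),\dots,\sigma(P_n)]$. The symbols of the operators $e_lP^\alpha$ form a $k$-basis of $k[\xi]$. By induction on $m$,
\begin{equation}\label{basis}
\text{the $e_lP^\alpha$ of order $\le m$ form an $R$-basis of $D_m$ and a $k$-basis of $L_m$.}
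\end{equation}
So $D$ is free of rank $N$ over $R\otimes A$, and $L$ is free of rank $N$ over $A$. By i), $B$ embeds in $L$. It is therefore a finite $A$-module, say of rank $N'$, and $\cb$ is a finite $R\otimes A$-module of the same rank. Hence the rank of $D$ over $\cb$ and the rank of $L$ over $B$ both equal $N/N'$.
\end{proof}

\subsection{Symbols on the normalization}

Extend the order and the symbol to $\Quot B$ by $\ord(b/c)=\ord b-\ord c$ and $\sigma(b/c)=\sigma(b)/\sigma(c)$. Passing to a common denominator shows that the usual rules for the order and symbol of a sum still hold. Let $\bar B\subset\Quot B$ be the normalization of $B$.

\begin{lemma}\label{normal}
For nonzero $y\in\bar B$ the symbol $\sigma(y)$ is a polynomial. Consequently $\ord y\ge0$, $\gr\bar B\subset k[\xi]$ and $\bar B_0=k$.
\end{lemma}

\begin{proof}
Since $B[y]$ is a finite $B$-module, there is a nonzero $c\in B$ with $cy^j\in B$ for all $j\ge0$. Then $\sigma(c)\sigma(y)^j\in k[\xi]$ for all $j$, so $\sigma(y)$ has no denominator. If $\ord y=0$, then $y-\sigma(y)$ has negative order and hence is zero.
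\end{proof}

Put $\bar\cb=R\otimes_k\bar B$ and filter it by the subspaces $R\otimes\bar B_m$. Then $\gr\bar\cb\subset R[\xi]$, so $\bar\cb$ is a domain with a multiplicative symbol extending the one on $\cb$. We have $\Quot\bar\cb=\Quot\cb$ and $\bar\cb_0=R$, and the derivations $\delta_i$ do not increase the order.

\section{Theorems}

\subsection{The spectral sheaf is Cohen--Macaulay}

Let $\tilde B=\bigoplus_m B_ms^m$ and $\tilde L=\bigoplus_m L_ms^m$. The projective spectral variety is $X=\Proj\tilde B$, its divisor at infinity is $C=\{s=0\}$, and the spectral sheaf $\cl$ is the sheaf associated with $\tilde L$. For the rings considered in \cite[Th.~3.1]{KZ}, the sheaf $\mathcal F$ of the geometric datum is isomorphic to $\cl$ by \cite[Prop.~3.3]{KOZ}, so that theorem is a case of the following one. It is not used in the rest of the paper.

\begin{theo}\label{CM}
If $B$ satisfies \eqref{property}, then $\cl$ is a Cohen--Macaulay sheaf on $X$.
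\end{theo}

\begin{proof}
Replacing the $P_j$ by powers, assume that they all have order $m$. By \eqref{basis}, $\tilde L$ is free over the polynomial ring $E=k[s^m,P_1s^m,\dots,P_ns^m]$, with basis $e_ls^{\ord e_l+i}$, $0\le i<m$. Its submodule $\tilde B$ is finite over $E$. We get a finite surjective morphism $\rho:X\to\Proj E=\dpp^n$ such that $\rho_*\cl$ is a direct sum of line bundles. For a closed point $p\in X$, a regular system of parameters at $\rho(p)$ is therefore a regular sequence of length $n$ on $\cl_p$.
\end{proof}

\subsection{Rings with polynomial normalization}

\subsubsection{Construction of the Darboux transformation}

\begin{theo}\label{Darboux}
Let $B\subset D$ be a commutative ring satisfying \eqref{property}, with $\Rk(B)=1$. Assume that $\bar B$ is isomorphic to a polynomial ring over $k$.

Then there are a nonzero $F\in D$ and an isomorphism $\bar B\to k[\partial_1,\dots,\partial_n]$, $b\mapsto b^0$, preserving orders and symbols, such that
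$$
bF=Fb^0\qquad\text{for all } b\in B.
$$
In particular, $F^{-1}BF\subset k[\partial_1,\dots,\partial_n]$.
\end{theo}

\begin{proof}
{\it Step 1.} The ring $\bar\cb$ is a polynomial ring over $R$, so it is factorial. By lemma \ref{basic}, $D$ is isomorphic to a finitely generated $\cb$-submodule of $\Quot\bar\cb$. Clear the denominators of a finite set of generators and divide by their greatest common divisor. This gives an injective $\cb$-linear map
$$
\iota:D\longrightarrow\bar\cb
$$
such that
\begin{equation}\label{gcd}
\text{no prime element of $\bar\cb$ divides all elements of $\iota(D)$.}
\end{equation}
Since $D$ has rank one, every $\cb$-linear map $D\to\bar\cb$ equals $h\iota$ for some $h\in\Quot\bar\cb$. The reduced denominator of $h$ divides all elements of $\iota(D)$, so $h\in\bar\cb$.

The map $T\mapsto\iota(\partial_iT)-\delta_i\iota(T)$ is $\cb$-linear. Indeed, when $T$ is replaced by $rTb$, the Leibniz rule adds the same extra term $\iota(T)(\delta_ir\otimes b)$ to both parts of the difference. Hence there are $h_1,\dots,h_n\in\bar\cb$ with
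\begin{equation}\label{connection}
\iota(\partial_iT)=(\delta_i+h_i)\,\iota(T)\qquad\text{for all }T\in D.
\end{equation}

{\it Step 2.} Put $f=\iota(1)$. Since $D$ has rank one, $\partial_i\cdot a=1\cdot a'$ for some nonzero $a,a'\in\cb$. Taking symbols in this equation, and also applying $\iota$ to it, we get
$$
\xi_i\,\sigma(a)=\sigma(a'),\qquad(\delta_if+h_if)\,a=fa'.
$$
So $\delta_if+h_if$ has order $\ord f+1$ and symbol $\xi_i\sigma(f)$. As $\delta_if$ has order at most $\ord f$, it follows that $\sigma(h_i)=\xi_i$.

Let $z_i=h_i|_{x=0}\in\bar B$. Then $\sigma(z_i)=\xi_i$, so the $z_i$ are algebraically independent. By lemma \ref{normal} and induction on the order, they generate $\bar B$. Thus
$$
\bar B=k[z_1,\dots,z_n],\qquad\bar\cb=R[z_1,\dots,z_n],
$$
where the order is the degree in $z$ and the symbol is the leading form. Also $h_i=z_i+a_i$ with $a_i\in\bar\cb_0=R$.

{\it Step 3.} Applying \eqref{connection} to $\partial_i\partial_j=\partial_j\partial_i$ gives $(\delta_ia_j-\delta_ja_i)f=0$. Hence $a_i=\delta_i\varphi$ for some $\varphi\in\gm$. Replace $\iota$ by $e^\varphi\iota$, and $f$ by $e^\varphi f$. This preserves \eqref{gcd} and turns \eqref{connection} into $\iota(\partial_iT)=(\delta_i+z_i)\iota(T)$. Since $\iota$ is $R$-linear, this means that in $k[z][[x]]$
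\begin{equation}\label{BA}
\iota(T)\,e^{x\cdot z}=T\bigl(fe^{x\cdot z}\bigr)\qquad\text{for all }T\in D.
\end{equation}
Write $f=\sum f_\alpha(x)z^\alpha$ and put $F=\sum f_\alpha(x)\partial^\alpha$, so that $Fe^{x\cdot z}=fe^{x\cdot z}$. For $b=\beta(z)\in\bar B$ put $b^0=\beta(\partial)$. If $b\in B$, then $\iota(b)=\iota(1\cdot b)=f\beta(z)$, and so
$$
bFe^{x\cdot z}=\iota(b)\,e^{x\cdot z}=\beta(z)fe^{x\cdot z}=Fb^0e^{x\cdot z}.
$$
An operator is determined by its action on $e^{x\cdot z}$. Therefore $bF=Fb^0$.
\end{proof}

\begin{corol}\label{plane}
Under the assumptions of theorem \ref{Darboux}, the normalization of $X$ is $\dpp^n$, and the preimage of $C$ is a hyperplane.
\end{corol}

\begin{proof}
By Step 2, $\tilde B\subset k[s,z_1s,\dots,z_ns]$. By \eqref{property}, the forms $s$ and $P_js^{\ord P_j}$ have no common zero in $\dpp^n$. So this inclusion defines a finite morphism $\dpp^n\to X$. Over $s\ne0$ it is the normalization of $\Spec B$.
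\end{proof}

\subsubsection{The Sato form of the intertwining operator}

It remains to prove the supplement $F=S\partial_2^d$ of \cite[Th.~3.3]{KZ}. We consider operators
\begin{equation}\label{S}
S=1+\sum_{q=1}^ds_q\partial_n^{-q},\qquad s_q\in R[\partial_1,\dots,\partial_{n-1}],\quad\ord s_q\le q .
\end{equation}
The products $S\partial_n^d$ are exactly the PDOs of order $d$ in which $\partial_n^d$ has coefficient $1$. For $n=2$, the Sato operators of \cite[Th.~2.2]{KZ} are the operators $1+\sum_{q\ge1}s_q\partial_2^{-q}$ satisfying the condition $A_1$: the coefficient of $\partial_1^i\partial_2^j$ vanishes at the origin to order at least $i+j$. For \eqref{S} this holds trivially, since $i+j\le0$.

In \cite{KZ} one first makes a linear change of variables so that $B$ contains operators $P,Q$ with
\begin{equation}\label{PQ}
\sigma(P)\equiv\xi_2^p\pmod{\xi_1},\qquad\sigma(Q)\equiv\xi_1\xi_2^l\pmod{\xi_1^2},\qquad p\ge1 .
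\end{equation}
To construct the Schur pair, one then conjugates $B$ by a unit of $R$ so that the pair can be taken \emph{normalized} (see \cite[\S2.5]{KZ}). This means that, in addition,
$$
P=\partial_2^p+\sum_{j\le p-2}p_j\partial_2^j,\qquad Q=\partial_1\partial_2^l+\sum_{j\le l-1}q_j\partial_2^j,\qquad p_j,q_j\in R[\partial_1].
$$
Some such preparation is necessary (example \ref{gauge}). The next proposition covers both stages.

\begin{prop}\label{Sato}
Let $B$ be as in theorem \ref{Darboux}, let $F$ be the operator constructed in its proof, and let $d=\ord F$.

i) Suppose that $B$ contains operators $Q_1,\dots,Q_n$ such that $\det(\partial\sigma(Q_j)/\partial\xi_i)$ is nonzero at $(0,\dots,0,1)$. This holds after a generic linear change of variables, and it holds whenever \eqref{PQ} does. Then $F=uS\partial_n^d$ with $u\in R^*$ and $S$ as in \eqref{S}. Thus $S\partial_n^d$ conjugates $u^{-1}Bu$ into $k[\partial]$.

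ii) If $n=2$ and $B$ contains a normalized pair, then an operator $S\partial_2^d$, with $S$ as in \eqref{S}, conjugates $B$ itself into $k[\partial_1,\partial_2]$.
\end{prop}

\begin{proof}
i) For a generic change of variables take $Q_j=P_j$. For the pair \eqref{PQ} the determinant at $(0,1)$ is $\pm p$.

Let $u\in R$ be the coefficient of $z_n^d$ in $f$. We must show that $u$ is a unit. Put $t=1/z_n$ and $w_i=z_i/z_n$ for $i<n$. Let $\Lambda=R[w,t]$, and let $\co$ be its localization at the maximal ideal $(\gm,w,t)$. The element $g=t^df\in\Lambda$ is not divisible by $t$, and it equals $u$ at $w=t=0$. So it suffices to show that $g$ is a unit of $\co$. Let $I\subset\co$ be the ideal generated by all derivatives $\delta^\alpha g$, $|\alpha|\ge0$.

Let $Q_j$ have order $m$ and full symbol $Q_j(x,z)$, and let $Q_j^0=\beta_j(\partial)$. By \eqref{BA}, the equation $\iota(Q_j)=\beta_j(z)f$ reads
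$$
\bigl(Q_j(x,z)-\beta_j(z)\bigr)f+\sum_{|\alpha|\ge1}\frac1{\alpha!}\,\frac{\partial^{|\alpha|}Q_j(x,z)}{\partial z^\alpha}\,\delta^\alpha f=0 .
$$
The coefficient of $f$ has degree at most $m-1$ in $z$, and that of $\delta^\alpha f$ has degree at most $m-|\alpha|$. Multiplying by $t^{m-1+d}$, we obtain
$$
\sum_i\frac{\partial\sigma(Q_j)}{\partial\xi_i}(w,1)\,\delta_ig\ \in\ g\co+tI,\qquad j=1,\dots,n.
$$
The matrix of this system is invertible over $\co$, so $\delta_ig\in g\co+tI$ for all $i$. The ideal $g\co+tI$ is therefore stable under the $\delta_i$. It contains $g$, so it equals $I$. By Nakayama's lemma, $I=g\co$.

If $g$ is not a unit of $\co$, it has a prime factor $\pi\in\Lambda$ lying in $(\gm,w,t)$, and $\pi$ divides every $\delta^\alpha g$. Since $t\nmid g$, the element $\pi$ stays prime in $\Lambda[1/t]=R[z][1/z_n]$, where it is associated to a prime of $R[z]$. That prime divides every $\delta^\alpha f$. By \eqref{BA} it then divides all of $\iota(D)$, contrary to \eqref{gcd}.

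ii) By i), $F=u\partial_2^d+\dots$ with $u\in R^*$, where the dots stand for terms of lower degree in $\partial_2$. Since $b\mapsto b^0$ preserves symbols,
$$
P^0=\partial_2^p+c\,\partial_2^{p-1}+\dots,\qquad Q^0=(\partial_1+c')\partial_2^l+\dots,\qquad c,c'\in k .
$$
Compare the coefficients of $\partial_2^{p+d-1}$ in $PF=FP^0$, and those of $\partial_2^{l+d}$ in $QF=FQ^0$. This gives $p\,\delta_2u=cu$ and $\delta_1u=c'u$. Hence $u\partial_iu^{-1}=\partial_i-\delta_i(u)/u$ lies in $k[\partial_1,\partial_2]$. So $Fu^{-1}$ also conjugates $B$ into $k[\partial_1,\partial_2]$. It has order $d$, and its coefficient of $\partial_2^d$ is $1$.
\end{proof}

\section{Examples}

\begin{ex}\label{E8}
Theorem 3.2 of \cite{KZ} concerns a projective surface $Y$ with an ample integral $\mathbb Q$-Cartier divisor $Z$ not contained in its singular locus. It asserts that $Z^2=1$ and $Y\setminus Z\simeq\da^2$ imply $Y\simeq\dpp^2$. Consider
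$$
Y=\{q^2-p^3=ws^5\}\subset\dpp(1,1,2,3),\qquad Z=Y\cap\{s=0\},
$$
where $s,w,p,q$ have weights $1,1,2,3$. This is a known completion of the plane: it is the one with key sequence $(2,3,1)$ in Mondal's description \cite[\S5]{Mo}.

Setting $s=1$ gives $Y\setminus Z=\Spec k[p,q]$. The surface misses the two singular points of $\dpp(1,1,2,3)$, so $Z$ is an ample Cartier divisor with $Z^2=6/(1\cdot1\cdot2\cdot3)=1$. It is the integral curve $q^2=p^3$ in $\dpp(1,2,3)$. Being a reduced Cartier divisor, it is not contained in the singular locus of $Y$. But in the chart $w=1$ the surface has the singularity $q^2=p^3+s^5$, so $Y\not\simeq\dpp^2$.

The corresponding filtration on $k[p,q]$ has graded ring
$$
k[w,p,q]/(q^2-p^3)\simeq k[\xi_1,\xi_2^2,\xi_2^3],
$$
a proper subring of $k[\xi_1,\xi_2]$ whose Hilbert function has the same leading term. So Step 2 in the proof of theorem \ref{Darboux} cannot be replaced by a count of dimensions: it needs the left action of the $\partial_i$ on $D$. Corollary \ref{plane} is the form of \cite[Th.~3.2]{KZ} that is valid for spectral surfaces.
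\end{ex}

\begin{ex}\label{gauge}
The unit $u$ in proposition \ref{Sato} i) cannot be dropped in general. Take $B=k[\partial_1,\partial_2+2x_2]$, for which one can take $F=e^{-x_2^2}$. Suppose that an operator $G=S\partial_2^d$ conjugated $B$ into $k[\partial_1,\partial_2]$. Comparing symbols gives $(\partial_2+2x_2)G=G(\partial_2+c)$ with $c\in k$. The coefficients of $\partial_2^d$ then give $2x_2=c$, which is impossible.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BeK} Yu. Berest, A. Kasman, {\it $\mathcal D$-modules and Darboux transformations}, Lett. Math. Phys. 43 (1998), 279--294; arXiv:solv-int/9710019.

\bibitem{BZ} I. Burban, A. Zheglov, {\it Cohen--Macaulay modules over the algebra of planar quasi-invariants and Calogero--Moser systems}, arXiv:1703.01762.

\bibitem{ChV} O. Chalykh, A. Veselov, {\it Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. 126 (1990), 597--611.

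\bibitem{Dr} V. Drinfeld, {\it Commutative subrings of certain noncommutative rings}, Funct. Anal. Appl. 11 (1977), 9--12.

\bibitem{Kr} I. Krichever, {\it Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys 32:6 (1977), 185--213.

\bibitem{KOZ} H. Kurke, D. Osipov, A. Zheglov, {\it Commuting differential operators and higher-dimensional algebraic varieties}, Selecta Math. (N.S.) 20 (2014), 1159--1195; arXiv:1211.0976.

\bibitem{KZ} H. Kurke, A. Zheglov, {\it Geometric properties of commutative subalgebras of partial differential operators}, arXiv:1405.5114; journal version: Sb. Math. 206:5 (2015), 676--717.

\bibitem{Mo} P. Mondal, {\it Normal analytic compactifications of $\mathbb C^2$}, arXiv:1308.3286.

\bibitem{Mu} D. Mumford, {\it An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg--de Vries equation and related non-linear equations}, Proc. Intern. Symp. on Algebraic Geometry (Kyoto, 1977), 115--153.

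\bibitem{Na} A. Nakayashiki, {\it Structure of Baker--Akhiezer modules of principally polarized abelian varieties, commuting partial differential operators and associated integrable systems}, Duke Math. J. 62 (1991), 315--358.

\bibitem{Ro} M. Rothstein, {\it Dynamics of the Krichever construction in several variables}, arXiv:math/0201066.

\bibitem{W} G. Wilson, {\it Bispectral commutative ordinary differential operators}, J. reine angew. Math. 442 (1993), 177--204.

\bibitem{Zh} A. Zheglov, {\it On rings of commuting partial differential operators}, arXiv:1106.0765.

\bibitem{ZM} A. Zheglov, A. Mironov, {\it Baker--Akhiezer modules, Krichever sheaves, and commuting rings of partial differential operators}, Dal'nevost. Mat. Zh. 12:1 (2012), 20--34.

\end{thebibliography}

\end{document}
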